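# The Dimension–Accuracy Trade-off for Euclidean Steiner Tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Euclidean Steiner Tree asks for a shortest network through $n$ given points in $\mathbb R^d$. Bartlmae recently proved that the problem is APX-hard in $O(\log n)$ dimensions, and gave nearly tight lower bounds for approximation schemes in each fixed dimension. We determine the cost of approximation when dimension and accuracy vary together. Under weak ETH, a $(1+\varepsilon)$-approximation needs time $2^{M^{1-o(1)}}$, where $M=(\sqrt d/\varepsilon)^{d-1}$, for all $d\ge3$ and all $\varepsilon$ below an absolute constant. A randomised scheme runs in time $2^{M^{1+o(1)}}\mathrm{poly}(n)$.

Two sharp thresholds follow. In $a\log n/\log\log n$ dimensions, the optimal running time for small fixed $\varepsilon$ is $2^{n^{\min\{a/2,1\}+o(1)}}$. In $a\log\log n/\log\log\log n$ dimensions, there is a PTAS for $a<2$ and none for $a>2$. All lower bounds come from one deterministic reduction, which embeds a PCP in a grid so that it tolerates the failure of half of the edges.

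## 1 Introduction

Given a set $P$ of $n$ *terminals* in $\mathbb R^d$, Euclidean Steiner Tree asks for a connected union of segments of minimum length that contains $P$. We write $\mathrm{OPT}(P)$ for this length. The problem is NP-hard in the plane [13]. Arora [1] and Mitchell [17] found polynomial-time approximation schemes (PTASs) for it, and Arora's works in every fixed dimension. Kisfaludi-Bak, Nederlof, and Węgrzycki [15] improved the running time to $2^{O_d(\varepsilon^{-(d-1)})}n\log n$.

Bartlmae [4] proved APX-hardness in $O(\log n)$ dimensions. That paper also excludes a PTAS in $O(\log\log n)$ dimensions unless $\mathrm{NP}\subseteq\mathrm{SUBEXP}$, and asks for the true dimension threshold. For each fixed $d\ge2$ and $\gamma<1$, it excludes time $2^{O(\varepsilon^{-\gamma(d-1)})}\mathrm{poly}(n)$ under weak ETH. These bounds are all consistent with a running time of $2^{(O(1/\varepsilon))^{d-1}}\mathrm{poly}(n)$.

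**Our contributions.** We show that the correct exponent is
$$M(d,\varepsilon)=(\sqrt d/\varepsilon)^{d-1}.$$
The main result is a reduction whose constants do not depend on the dimension.

**Theorem 1.** *There are constants $c,C>0$ such that the following holds. Given a 3SAT formula $\varphi$ of size $s\ge2$ and an integer $d\ge3$, let*
$$\varepsilon=c\cdot\min\Big\{1,\ \frac{\sqrt d}{\log^2d}\,(s\log^Cs)^{-1/(d-1)}\Big\}.$$
*One can compute, deterministically and in time $\mathrm{poly}(s,d)$, a set $P\subseteq\mathbb R^d$ of at most $s^{1+o(1)}\varepsilon^{-3}$ terminals and a threshold $\tau$ such that*
$$\varphi\text{ satisfiable}\ \Rightarrow\ \mathrm{OPT}(P)\le\tau,\qquad \varphi\text{ unsatisfiable}\ \Rightarrow\ \mathrm{OPT}(P)>(1+\varepsilon)\tau .$$

The gap becomes constant at $d=(2+o(1))\log s/\log\log s$, with an almost linear number of terminals. The next theorem shows that Theorem 1 is essentially optimal over its whole range.

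**Theorem 2.** *For all $d\ge2$ and $0<\varepsilon\le1/2$, a randomised algorithm finds a $(1+\varepsilon)$-approximate Steiner tree, with probability at least $2/3$, in time*
$$2^{(C'\sqrt d/\varepsilon)^{d-1}\log(1/\varepsilon)}\,\mathrm{poly}(n).$$
*The constant $C'$ and the polynomial are absolute.*

This bound follows formally from the running time $n(\log n)^{(O(\sqrt d/\varepsilon))^{d-1}}$ stated by Arora [1], so we do not claim its form as new. However, as we read that analysis, patching $k$ crossings on a facet of side $W$ is charged $O(k^{1-1/(d-1)}W)$, and the hidden factor is of order $\sqrt d$. Carrying this factor through would replace $\sqrt d/\varepsilon$ by $d/\varepsilon$. Our thresholds depend on the difference, so we give an independent proof.

**Hypothesis 1 (weak ETH [4]; see also [16]).** *For no constant $\gamma<1$ can 3SAT on formulas of size $s$ be solved in time $2^{s^\gamma}$.*

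Our lower bounds apply to deterministic algorithms under this hypothesis. They apply to randomised algorithms if the hypothesis is assumed for those as well.

Call a sequence of pairs $(d_k,\varepsilon_k)$ with $d_k\ge3$ and $\varepsilon_k\le c$ a *regime* if:

- $M_k=M(d_k,\varepsilon_k)$ increases to infinity;
- $M_{k+1}\le M_k^{1+o(1)}$;
- the first pair with $M_k\ge x$ can be found in time $\mathrm{poly}(x)$.

Fixed $d$, fixed $\varepsilon$, and $\varepsilon=d^{-a}$ all give regimes.

**Theorem 3.** *Assume weak ETH, and fix a regime and $\gamma<1$. No algorithm computes $(1+\varepsilon_k)$-approximations in $\mathbb R^{d_k}$, for all $k$, in time $2^{M_k^\gamma}\mathrm{poly}(n)$.*

In every regime, Theorem 2 gives time $2^{M_k^{1+o(1)}}\mathrm{poly}(n)$. In particular, we answer the threshold question of [4], including its leading constant.

**Corollary 4.** *Fix $a>0$ and $0<\varepsilon\le c$.*

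1. *In $\lfloor a\log n/\log\log n\rfloor$ dimensions, a $(1+\varepsilon)$-approximation can be found in randomised time $2^{n^{\min\{a/2,1\}+o(1)}}$. Under weak ETH, time $2^{n^\gamma}$ is impossible for $\gamma<\min\{a/2,1\}$.*
2. *In $\lfloor a\log\log n/\log\log\log n\rfloor$ dimensions, there is a randomised PTAS if $a<2$. Under weak ETH, there is no polynomial-time $(1+\varepsilon)$-approximation if $a>2$.*

**Techniques.** We use Bartlmae's cable reduction [4] as a black box. It turns a three-dimensional matching instance, drawn with short separated cables, into a Steiner tree instance. Our task is to build a hard matching instance that has such a drawing in few dimensions. The main ingredient is a fault-tolerant embedding of a formula in a grid of side about $\sqrt d$. For the algorithm, we cut out dense regions with random balls and solve the resulting sparse pieces by dynamic programming.

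**Further related work.** Bafna, Minzer, and Vyas [2] introduced edge-fault-tolerant routing as a way to move a PCP onto a prescribed graph. They work with high-dimensional expanders, whereas our grid has sparse cuts. Our analysis uses dependent random choice [11] and the fact that expanders fool product tests, as in Impagliazzo, Nisan, and Wigderson [14]. The padding in Corollary 4 follows Trevisan [20] and [4].

The split into dense and sparse instances is due to Bartal, Gottlieb, and Krauthgamer [3]. Partitions into random Euclidean balls are due to Charikar et al. [7]. Lemma 15 adapts an exchange argument of Cherkashin, Prozorov, and Teplitskaya [8].

## 2 Preliminaries

Logarithms are binary, and **all constants in $O(\cdot)$ are independent of $d$**. We write $B(x,t)$ for a closed ball and $N_t(A)=\bigcup_{a\in A}B(a,t)$. We use the following standard facts.

- The volume $\omega_d$ of the unit ball satisfies $\omega_{d-1}/\omega_d=O(\sqrt d)$ and $\omega_{d-2}/\omega_d=d/(2\pi)$.
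- A ball of radius $O(t)$ is covered by $2^{O(d)}$ balls of radius $t$ centred in it.
- A ball of radius $O(\sqrt d)$ contains $2^{O(d)}$ integer points.
- The minimum spanning tree length satisfies $\mathrm{OPT}\le\mathrm{MST}\le2\,\mathrm{OPT}$.

**PCP tools.** The following constructions take deterministic polynomial time.

- **(T1)** A formula of size $s$ can be mapped to a 3CNF formula with $s\log^{O(1)}s$ clauses and $O(1)$ occurrences per variable. Satisfiability is preserved. If the input is unsatisfiable, every assignment violates at least an $\eta$-fraction of the output clauses, for a constant $\eta>0$ [9, 18].
- **(T2)** For each fixed $\delta_0>0$, a circuit of size $S$ can be mapped to a 3CNF formula of size $S\log^{O(1)}S$ on its inputs and auxiliary variables. Accepted inputs extend to satisfying assignments. If an input has relative distance at least $\delta_0$ from all accepted inputs, every extension violates a constant fraction of the clauses [5, 9].
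- **(T3)** There are systematic binary codes of constant rate and constant relative distance with linear-size encoding circuits [19].
- **(T4)** For all $Q$ and $\lambda\le1/2$, there is a regular multigraph on $Q$ vertices, of degree $\lambda^{-O(1)}$, whose nontrivial normalised eigenvalues have absolute value at most $\lambda$. A power of an explicit constant-degree expander has this property.

**Cables.** In a matching instance $H=(U,E)$, the set $U$ has three equal parts, and each triple in $E$ has one element from each part. Every element lies in one, two, or three triples. Let $\nu(H)$ be the maximum number of disjoint triples.

Let $e_1,e_2$ be the first two coordinate vectors. Following [4], each triple has a *square gadget* with a centre $z$ and ports $z\pm e_1,z\pm e_2$, labelled by its three elements and $0$. Each element $u$ has a *fallback gadget* with ports $z\pm\frac23e_1$, labelled $u$ and $0$. For each label, a tree of segments called a *cable* joins the ports with that label. The cables are *separated* if they are disjoint and satisfy two conditions.

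- **(S1)** The balls of radius 20 around gadget centres are more than 20 apart. Inside such a ball, the cables are exactly the outward radial segments from its ports. Points of different cables at distance less than 20 lie in a common such ball.
- **(S2)** Segments have length at least 1. Within one cable, non-incident segments are at least 1 apart, and incident segments form angles of at least $45^\circ$.

**Theorem 5 (cable reduction [4]).** *Let $\Delta=4-\sqrt2-\sqrt6>0$. From separated cables of total length $L$ in any dimension, and $0<\rho\le1/100$, one obtains by equal spacing along the segments a set $P_\rho$ of $O(L/\rho^2)$ terminals with*
$$0\le L+\tfrac43|U|-\Delta\nu(H)-\mathrm{OPT}(P_\rho)\le O(\rho L).$$

**Coordinates.** The output of the reduction can be rounded to polynomially many bits with negligible effect on the gap. The approximation scheme is described in the real-RAM model with rounding.

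## 3 Technical overview

A cube of side 1 has diameter $\sqrt d$. A grid of side $q$, scaled so that diagonal neighbours are at distance $O(1)$, therefore has $q^d$ nodes but only $2^{O(d)}$ nodes per unit ball. We want to place a formula with about $q^d$ variables on this grid, with constraints only between neighbours and with a constant gap. We can afford $2^{O(d)}$ variables per node.

Long wires alone do not suffice, because a cheating assignment can cut each wire once. Instead, we copy each variable to a large *territory* and merge all checks along a grid edge into one constraint. We show that any set containing half of the edges still connects almost all variables to their clauses. The proof uses random walks of about $q^2$ steps, which survive with probability roughly $2^{-q^2}$. Redundancy $2^{O(d)}$ compensates for this as long as $q$ is slightly below $\sqrt d$.

For a larger formula, we stretch the grid by a factor $\Lambda$. Each cell then has room for $\Lambda^{d-1}$ times as many cables, and the gap drops by a factor $\Lambda$. This gives the relation $s\approx(\sqrt d/\varepsilon)^{d-1}$.

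The same quantity appears in the algorithm. Random balls of radius $r$ cut a tree $O(\sqrt d/r)$ times per unit length. We can therefore afford to move each crossing by $\varepsilon r/\sqrt d$, and a sphere has a net of this spacing with $(O(\sqrt d/\varepsilon))^{d-1}$ points.

## 4 A PCP on the grid

Set $h=\lceil\log d\rceil$ and $b=\lfloor d/h\rfloor$. Let $q$ be the least odd integer that is at least $\max\{3,\sqrt d/\log^2d\}$. The *torus* has node set $V=(\mathbb Z_q^b)^h$, and $x$ is adjacent to $x+\sigma$ for all $\sigma\in\{\pm1\}^{bh}$. Write $Q=q^b$ and $N=|V|=Q^h$. Since $q=\Theta(\sqrt d/\log^2d)$,
$$Q=2^{O(d)},\qquad N=2^{\pm O(d)}\big(\sqrt d/\log^2d\big)^{d-1}.\tag{1}$$

A node $x=(x_1,\dots,x_h)$ consists of $h$ *blocks*. An *$i$-line* is a set of $Q$ nodes that agree outside block $i$. For $W\subseteq V$, write $[W]=|W|/N$.

In Sections 4.1 and 4.2, fix any set containing at least half of the torus edges, and call these edges *intact*.

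### 4.1 A well-connected core

A random *$i$-step* from $x$ is the walk $x,\ x+\sigma,\ x+\sigma-\sigma'$. Here $\sigma$ is uniform, and $\sigma'$ is obtained by resampling block $i$ of $\sigma$. The step ends on the $i$-line of $x$. It is intact if both of its edges are. Set
$$\theta=\frac1{128h},\qquad T=\lceil q^2\ln(qd)\rceil,\qquad \alpha=\theta^T/3 .$$

**Lemma 6.** *There is a set $X\subseteq V$ with $[X]\ge1/12$ in which every node has an intact edge and the following holds. For each $i$, the intact $i$-steps with both ends in $X$ divide $X$ into connected classes of at least $\alpha Q$ nodes each.*

*Proof.* Let $X_0$ consist of the nodes at which at least a quarter of the edges are intact. Then $[X_0]\ge1/3$. For $W\subseteq X_0$, let $p_i(W)$ be the probability that an $i$-step from a uniform node is intact and has both ends in $W$. Given the midpoint and the signs outside block $i$, the two edges of the step are independent and identically distributed. Cauchy–Schwarz gives
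$$p_i(W)\ge([W]/4)^2 .$$

Starting from $X_0$, repeatedly delete a node if, for some $i$, an $i$-step from it is intact and ends at a remaining node with probability less than $\theta$. Let $W_i$ be the nodes deleted on account of $i$. The distribution of a step is invariant under reversal. Charging each step to the end deleted first therefore gives $p_i(W_i)\le2\theta[W_i]$. Hence $[W_i]\le32\theta$, and the remaining set $X$ has $[X]\ge1/3-1/4$.

From any $x\in X$, a sequence of $T$ random $i$-steps is intact and stays in $X$ with probability at least $\theta^T$. Without this conditioning, the $b$ coordinates move independently, by $0,2,-2$ with probabilities $\frac12,\frac14,\frac14$. The eigenvalues of this walk on $\mathbb Z_q$ are $\cos^2(2\pi k/q)$. As $q$ is odd, the nontrivial ones are at most $\cos^2(\pi/q)\le e^{-\pi^2/q^2}$. Each endpoint thus has probability at most $((1+1/d)/q)^b\le3/Q$. So the class of $x$ has at least $\theta^TQ/3$ nodes. ∎

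Call these classes *$i$-classes*. Each $i$-line contains at most $1/\alpha$ of them. Write $x\to y$ if, for every $i$, the two nodes
$$(y_1,\dots,y_{i-1},x_i,\dots,x_h)\quad\text{and}\quad(y_1,\dots,y_i,x_{i+1},\dots,x_h)\tag{2}$$
lie in one $i$-class. Every $x\in X$ has at least $\alpha^hN$ successors. The relation therefore has density at least $\beta=\alpha^h/12$.

Let $f_0(x,y)$ be the probability, for independent uniform $z,z',z''\in V$, that
$$x\to z\leftarrow z'\to z''\leftarrow y.\tag{3}$$

**Lemma 7.** *Let $\beta'=\beta^5/1024$. There is a set $A\subseteq X$ with $[A]\ge\beta'$ such that $f_0(x,y)\ge\beta'$ for all $x,y\in A$.*

*Proof.* Call an ordered pair *poor* if it has fewer than $\beta^2N/16$ common successors. For uniform $z$, let $A_0=\{x:x\to z\}$, and let $pN^2$ be the number of poor pairs in $A_0$. Then $\mathbb E[A_0]^2\ge\beta^2$ and $\mathbb Ep\le\beta^2/16$. Fix $z$ with $[A_0]^2-8p\ge\beta^2/2$. This gives $[A_0]\ge\beta/2$ and $p\le[A_0]^2/8$.

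Let $A$ consist of the nodes of $A_0$ that form a poor pair with at most a quarter of $A_0$. By Markov's inequality, $[A]\ge[A_0]/2$. For $x,y\in A$, at least half of the nodes $z'\in A_0$ form a poor pair with neither. Hence $f_0(x,y)\ge(\beta/4)(\beta^2/16)^2=\beta'$. ∎

### 4.2 Clouds

We now confine the connections of Lemma 7 to small sets that do not depend on which edges are intact.

Take a multigraph on $\mathbb Z_q^b$ from (T4), with degree $g$ and a parameter $\lambda$ fixed below. For $v\in V$, let $\pi_v$ be the distribution that replaces each block of $v$ independently by a random neighbour. Its support is the *cloud* $C_v$. For a line $\ell$, let $\pi_\ell$ be the average of $\pi_v$ over $v\in\ell$. This is again a product distribution over the blocks. Let $C_\ell$ be its support.

Let $S_\ell$ consist of all nodes on or adjacent to a line that meets $C_\ell$. A *component* of $S_\ell$ is a component of the graph of intact edges inside $S_\ell$. If $x,y\in C_\ell$, then all nodes in (2) lie in $C_\ell$. Thus $x\to y$ implies that $x$ and $y$ lie in one component of $S_\ell$.

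**Lemma 8.** *Consider $k$ random nodes, generated independently across blocks as follows. In each block, choose uniform but possibly dependent $u_1,\dots,u_k\in\mathbb Z_q^b$, and replace each independently by a random neighbour.*

*Let $\mathcal E\subseteq V^k$. Suppose that, whenever all blocks but one are fixed in all $k$ nodes, $\mathcal E$ becomes a disjoint union of at most $r$ sets of the form $B_1\times\dots\times B_k$. Then the probability of $\mathcal E$ is within $hkr\lambda$ of its probability for independent uniform nodes.*

*Proof.* Let $p_t(u)$ be the fraction of neighbours of $u$ in $B_t$. The eigenvalue bound gives $\mathbb E\big|p_t(u_t)-|B_t|/Q\big|\le\lambda$. So $\mathbb E\prod_tp_t(u_t)$ is within $k\lambda$ of $\prod_t|B_t|/Q$. Replace the blocks by independent uniform ones, one block at a time. Each replacement changes the probability by at most $kr\lambda$. ∎

**Lemma 9.** *Let $\zeta=\Theta(1/h)$. One can choose $\lambda$, independently of the intact edges, so that $g^h=2^{O(d)}$ and the following holds. Each $S_\ell$ has a* main *component, and all but $\zeta N$ nodes $v$ have a representative $x_v\in C_v\cap X$ that lies in the main component of $S_\ell$ for all $h$ lines $\ell$ through $v$.*

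*Proof.* Put $\xi=32h\alpha^{-8}\lambda/\beta'^2$. Fix a direction $j$. Choose a uniform $j$-line $\ell$ and independent $x,y\sim\pi_\ell$. Let $f(\ell,x,y)$ be the probability of (3) for independent $z,z',z''\sim\pi_\ell$.

Each of $\mathbb Ef^2$, $\mathbb Eff_0$ and $\mathbb Ef_0^2$ is the probability of the same conjunction of eight arrows on eight nodes, under a distribution covered by Lemma 8. To check the condition on the event, fix all blocks except $i$ and consider an arrow $x\to y$. Its conditions (2) with index below $i$ involve only $x_i$, and those with index above $i$ involve only $y_i$. The condition with index $i$ says that $x_i$ and $y_i$ give nodes in one class of a fixed line. Specifying this class for each arrow divides the event into at most $\alpha^{-8}$ product sets. Hence
$$\mathbb E(f-f_0)^2\le32h\alpha^{-8}\lambda=\xi\beta'^2 .$$
If $x,y\in A$ lie in different components of $S_\ell$, then $f=0$ and $f_0\ge\beta'$. This event therefore has probability at most $\xi$.

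Let the main component $Z_\ell$ be one that maximises $\pi_\ell(A\cap Z_\ell)$, and let $w_\ell=\pi_\ell(A\setminus Z_\ell)$. Every component misses at least $w_\ell$ of the mass of $A$. Given $\ell$, the preceding event thus has probability at least $w_\ell^2$. So $\mathbb Ew_\ell\le\sqrt\xi$. Summing over directions, for uniform $v$ we get
$$\mathbb E\sum_{\ell\ni v}\pi_v(A\setminus Z_\ell)\le h\sqrt\xi .$$

The mean of $\pi_v(A)$ is $[A]\ge\beta'$. Lemma 8, applied to $A\times A$, bounds its variance by $2h\lambda$. Thus $\pi_v(A)\ge\beta'/2$ except with probability $\xi$. A representative exists whenever $\pi_v(A)>\sum_{\ell\ni v}\pi_v(A\setminus Z_\ell)$. This fails with probability at most $\xi+2h\sqrt\xi/\beta'$, which is at most $\zeta$ for a suitable $\lambda=(\beta/h)^{O(1)}$.

Finally, $T=O(d/\log^3d)$, so $h\log g=O(h^2T\log h)=O(d)$. ∎

### 4.3 Placing a formula

Apply (T1) to $\varphi$, obtaining $m_0=s\log^{O(1)}s$ clauses. If $m_0<N$, take just enough disjoint copies to have at least $N$ clauses. Call the resulting formula $\psi$, let $m$ be its number of clauses, and set $\mu=\lceil m/N\rceil$.

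Assign every variable and clause of $\psi$ an *anchor* in $V$, using each node $O(\mu)$ times. For every occurrence, we choose a *route* from the variable's anchor to the clause's anchor. A route is a sequence of $2h$ nodes in which each consecutive pair lies on a specified line.

The routes can be chosen so that each node lies on $O(h\mu)$ of them, by the routing of Beneš [6]. To see this, split the pairs of endpoints into $O(\mu)$ partial permutations of $V$ and complete each. For one permutation, form the $Q$-regular bipartite multigraph between the $1$-lines of the sources and those of the destinations. Properly colour its edges with $\mathbb Z_q^b$. Each route first changes block 1 to its colour, then recursively corrects the other blocks, and finally corrects block 1. After every step, each node holds one route.

The *territory* of a variable is the union of the sets $S_\ell$ over the lines on its routes. Each node $x$ has one Boolean *slot* for every variable whose territory contains $x$. It *checks* every clause whose anchor $v$ satisfies $x\in C_v$. The variables of such a clause have slots at $x$.

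Each node lies in at most $g^h$ clouds, and hence in at most $(2^d+1)h^2Qg^h$ sets $S_\ell$. Each line is used by $O(Qh\mu)$ routes. Every node therefore has $2^{O(d)}\mu$ slots and checks.

Given values for all slots, declare a torus edge intact if all checks at both ends hold and every variable with slots at both ends has the same value in both.

**Lemma 10.** *If $\varphi$ is satisfiable, all edges can be made intact. Otherwise, for a suitable $\zeta=\Theta(1/h)$, fewer than half of the edges are intact under every choice of values.*

*Proof.* For the first claim, copy a satisfying assignment of $\psi$ into the slots.

Now suppose at least half of the edges are intact, and apply Lemma 9. If the anchor $v$ of a variable has a representative, give the variable its value at $x_v$. Assign the other variables arbitrarily.

Consider a clause such that all nodes on its routes have representatives. Consecutive representatives on a route lie in one component of some $S_\ell$ inside the variable's territory, so the variable has the same value at both. The representative of the clause's anchor lies in $X$ and so has an intact edge. Its checks therefore hold, and the clause is satisfied.

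At most $\zeta N\cdot O(h\mu)=O(\zeta hm)$ other clauses remain. This is less than $\eta m$ if $\zeta h$ is a small enough constant. By (T1), $\varphi$ is satisfiable. ∎

### 4.4 A local matching instance

Call two points of $\mathbb Z^d$ *close* if they differ by at most 1 in every coordinate.

**Lemma 11.** *In time $\mathrm{poly}(2^dm)$, one can compute a matching instance $H=(U,E)$, an integer $\nu^*$, and a* home *in $\{0,\dots,\frac{q-1}2\}^{bh}\times\{0\}^{d-bh}$ for each element and triple, with these properties.*

1. *A triple and each of its elements have close homes.*
2. *Every point of this box is the home of at least one and at most $K=2^{O(d)}\mu\log^{O(1)}(2\mu)$ elements and triples.*
3. *If $\varphi$ is satisfiable, then $\nu(H)=\nu^*$. Otherwise, $\nu(H)\le\nu^*-\Omega(|E|)$.*

*Proof.* Pad the slot strings to a common length $2^{O(d)}\mu$. For each node $x$, introduce Boolean variables $w_x$ for the encoding of its string under (T3). For each ordered edge $(x,y)$, a circuit of size $2^{O(d)}\mu$ tests that $w_x,w_y$ are codewords whose messages make the edge intact. Apply (T2) to each circuit, with $\delta_0$ equal to a quarter of the code's relative distance. Repeat the resulting formulas until their sizes agree within a factor 2, and take their conjunction.

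The conjunction is satisfiable if $\varphi$ is. Otherwise, take any assignment and decode each $w_x$ to a nearest codeword. By Lemma 10, more than half of the edges are not intact. For each of them, $(w_x,w_y)$ has relative distance at least $\delta_0$ from every accepted input. A constant fraction of all clauses is therefore violated.

Place $w_x$ at $x$, together with the clauses and auxiliary variables of all ordered edges $(x,y)$. Next, replace each variable by one copy per occurrence, joined by equality clauses along a constant-degree expander. This gives bounded occurrence and preserves a constant gap [18]. Place the new variables and clauses where the old variable was. Each node now holds $2^{O(d)}\mu\log^{O(1)}(2\mu)$ items, and occurrences join equal or adjacent nodes.

Fold the torus by mapping each coordinate $t\in\{0,\dots,q-1\}$ to $\min\{t,q-t\}$. This map is at most $2^d$-to-one and sends adjacent nodes to close points. The images are the homes.

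Finally, we use the classical ring gadgets [12]. For a variable with $k_0$ occurrences, let $k=\max\{k_0,2\}$ and create the triples
$$\{a_i,b_i,f_i\},\qquad\{a_{i+1},b_i,t_i\}\qquad(i\in\mathbb Z_k).$$
For a clause, create elements $u,u'$. If it contains the $i$th occurrence of a variable, add $\{u,u',t_i\}$ for a positive occurrence and $\{u,u',f_i\}$ for a negative one. Elements and triples inherit the home of the variable or clause that created them.

Let $\nu^*$ be the sum of all $k$ plus the number of clauses. A matching uses at most one triple per clause and at most $k$ per ring. It uses $k$ only if all are of the same type, and the type defines a truth value. Thus $\nu(H)=\nu^*$ in the satisfiable case. Conversely, by bounded occurrence, a matching of size $\nu^*-t$ yields an assignment violating $O(t)$ clauses. Three disjoint copies with cyclically permuted parts make the parts equal. ∎

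## 5 Lower bounds in every dimension $d\ge3$

From $H$, form a graph $G$ as follows.

- Each gadget is a vertex.
- Each element has a *hub* vertex, adjacent to its fallback and to the squares of its triples.
- Each gadget is adjacent to its own *backbone* vertex.
- The backbone vertices form a path, ordered by their homes along a Hamiltonian path of the box.

All vertices inherit their homes from $H$. The graph has maximum degree 4, $O(|E|)$ edges, and $O(K)$ vertices per home. Adjacent vertices have close homes. Splitting the gadget vertices into their ports leaves one tree per label, so it remains to draw $G$.

### 5.1 Spreading the vertices

Set $\Lambda=\lceil\mu^{1/(d-1)}\rceil$.

**Lemma 12.** *In time $\mathrm{poly}(2^dm)$, one can subdivide each edge of $G$ into at most $\Lambda$ edges and map the vertices into $\mathbb R^d$ with two properties. Adjacent vertices are at distance at most 1, and each unit ball contains at most $2^{O(d)}\log^{O(1)}(2\mu)$ vertices.*

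*Proof.* Place each vertex $v$ at $(\Lambda\cdot\mathrm{home}(v)+r_v)/(2\sqrt d)$, with independent uniform $r_v\in\{0,\dots,\Lambda-1\}^d$. Draw the edges straight. They have length at most $\Lambda$.

Consider the balls of radius 3 around the points of $\{0,\dots,q\Lambda-1\}^d/(2\sqrt d)$. Every unit ball that meets an edge lies in one of them. Fix such a ball. Edges from only $2^{O(d)}$ homes can reach it.

An edge meets the ball only if one of $\Lambda+1$ equally spaced points on the edge lies within distance 4 of the centre. Each such point gives weight at least $1/2$ to one endpoint. Given the other endpoint, this endpoint must lie in a ball of radius 8, which contains $2^{O(d)}$ of its $\Lambda^d$ possible positions. The expected number of edges meeting the ball is therefore at most
$$2^{O(d)}K\Lambda^{1-d}=2^{O(d)}\log^{O(1)}(2\mu).$$

Split the edges into seven matchings. For a ball and a matching, let $Y$ count the edges of the matching that meet the ball. By independence, $\mathbb E2^Y\le e^{\mathbb EY}$. Fix the $r_v$ one at a time, without increasing the conditional expectation of $\sum2^Y$ over all balls and matchings. Each term is a product over edges and can be computed by enumeration. At the end, every $Y$ is at most $2\max\mathbb EY+\log(7(q\Lambda)^d)$, which is within the claimed bound.

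Subdivide an edge of length $t>1$ into $\lceil t\rceil$ equal parts. Each original edge then contributes $O(1)$ vertices to any unit ball. ∎

### 5.2 Separating the cables

**Lemma 13.** *Let $J\ge1$. Suppose a subdivision of $G$ has a map $\phi$ into $\mathbb R^d$ with adjacent vertices at distance at most 1 and with at most $J^d$ vertices per unit ball. Then it can be drawn as separated cables with length $O(J^9)$ per edge. The time is polynomial in $(2J)^d$ and the size of the graph.*

*Proof.* Let $\kappa=(C_1J)^3$ for a large constant $C_1$. Set $a=100\kappa^2$ and $R=100\kappa^3$.

*Vertices.* Choose centres $z_v$ within $R+1$ of $R\phi(v)$, one at a time, at pairwise distance at least $4a$. Only $(O(J))^d$ earlier centres are relevant. A ball of radius $8a$ around one of them occupies at most a $(8/\kappa)^d$-fraction of $B(R\phi(v),R)$, so some point lies outside all these balls. Its nearest point in $d^{-1/2}\mathbb Z^d$ is a valid choice, and we can find one by enumeration.

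Give each vertex four *arms*: segments of length $a$ from $z_v$ in the directions $\pm e_1,\pm e_2$. Their far ends are *tips*. Assign distinct arms to the edges at $v$, using the directions $\pm e_1$ at fallbacks.

*Edges.* Process the edges $uv$ in turn. Choose a point $p$ within $R+1$ of $R\phi(u)$, and join it to both assigned tips by segments called *links*. We require $p$ to be at least $2a$ from $z_u$ and $z_v$. We also require each new link $[t,p]$ to be

- at least $100\kappa$ from every tip other than $t$;
- at least 100 from every arm other than that of $t$, and from all links of earlier edges.

Each of these obstacles is a point or a segment. If its required clearance is $w$, its distance from $t$ is at least $\kappa w$. For earlier links this follows from the first requirement. Other arms and tips are at distance at least $a$.

Take a two-dimensional plane through $t$ and the obstacle. Suppose that $p\in B(R\phi(u),R)$ and that $[t,p]$ comes within $2w$ of the obstacle. This happens at distance at least $\kappa w/2$ from $t$, and $\|p-t\|\le4R$. So $p$ is within $16R/\kappa$ of the plane. The fraction of the ball occupied by such $p$ is at most
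$$\frac{\pi R^2\,\omega_{d-2}(16R/\kappa)^{d-2}}{\omega_dR^d}=\frac d2\Big(\frac{16}\kappa\Big)^{d-2}.$$
There are $(O(J))^d$ relevant obstacles, and $3(d-2)\ge d$. For large $C_1$, some $p$ therefore meets all requirements with doubled clearances. Again, its nearest point in $d^{-1/2}\mathbb Z^d$ is a valid choice.

Non-incident segments are now at least 100 apart. Delete the unused arms.

*Corners.* An angle $\vartheta<45^\circ$ can occur only at a tip or at a point $p$, where exactly two segments meet. The far end of each of these segments is at least 100 from the other segment. Both therefore have length at least $100/\sin\vartheta$.

Shorten both at the corner by $1/\sin(\vartheta/2)$, which is at most a fiftieth of their lengths. Join the new ends by a chord of length 2. The new angles are at least $90^\circ$, and the two shortened segments are 2 apart.

The chord lies within distance 2 of each of the two original segments, and no third segment was incident to both. All other non-incident pairs are thus at least 96 apart. This proves (S2).

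Finally, delete the parts of the gadget arms between the centres and the ports. Different cables come within distance 20 only on arms of a common gadget. These arms are orthogonal or opposite, so both points lie within 20 of its centre. No other segment enters that ball. This proves (S1). ∎

### 5.3 The gap

*Proof of Theorem 1.* Let $d^*$ be the least $d\ge3$ with $(\sqrt d/\log^2d)^{d-1}\ge s\log^Cs$. Then
$$d^*=(2+o(1))\frac{\log s}{\log\log s}.\tag{4}$$
For $d>d^*$, we use the instance for $d^*$ and append zero coordinates. So assume $d\le d^*$. Then $2^{O(d)}=s^{o(1)}$, and (1) gives $m\le s^{1+o(1)}$. All constructions above take polynomial time, and $|E|\le NK\le s^{1+o(1)}$.

Lemmas 12 and 13 give separated cables of total length $L=O(J^9\Lambda|E|)$, where
$$J^9\Lambda=O\Big(\big(\mu\log^{O(1)}(2\mu)\big)^{1/(d-1)}\Big).$$
If $m_0\le N$, then $\mu\le2$ and this is $O(1)$. Otherwise $\mu\le2m_0/N$. In both cases, (1) shows that $J^9\Lambda=O(c/\varepsilon)$ if $C$ is large enough. The hidden constant does not depend on $c$.

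Set $\tau=L+\frac43|U|-\Delta\nu^*=O(c|E|/\varepsilon)$. Apply Theorem 5 with $\rho$ a sufficiently small constant multiple of $\varepsilon/c$. If $\varphi$ is satisfiable, then $\mathrm{OPT}(P_\rho)\le\tau$. Otherwise, Lemma 11 gives
$$\mathrm{OPT}(P_\rho)\ge\tau+\Omega(|E|)-O(\rho L)\ge\tau+\Omega(|E|)>(1+\varepsilon)\tau,$$
provided that $c$ is small enough. The number of terminals is $O(L/\rho^2)=O(|E|\varepsilon^{-3})$. ∎

## 6 A matching approximation scheme

It suffices to achieve ratio $1+O(\varepsilon)$ for sufficiently small $\varepsilon$. Scale $P$ to diameter $\Theta(n\sqrt d/\varepsilon)$ and round it to $9\mathbb Z^d$, at a cost of $O(\varepsilon)\mathrm{OPT}$. The diameter is then at most $2^I$, where $\log n\le I=O(\log(nd/\varepsilon))$. For a large constant $C_0$, set
$$\delta=\varepsilon/\sqrt d\le1/8,\qquad D=(C_0/\delta)^{d-1}.$$
Each quantity of the form $2^{O(d)}\delta^{2-d}$ below is at most $\varepsilon D$ once $C_0$ is large enough.

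### 6.1 The local length of an optimal tree

**Lemma 14.** *A sphere of radius $t$ has a* skeleton*: a tree of length $2^{O(d)}\delta^{2-d}t$ that contains the centre and comes within $\delta t$ of every point of the sphere.*

*Proof.* A maximal $\delta t$-separated subset of the sphere has $2^{O(d)}\delta^{1-d}$ points, by volume comparison in a shell. Since the sphere is connected, so is the graph joining those points that are at distance at most $2\delta t$. Take a spanning tree and add a radius. ∎

**Lemma 15.** *Let $T$ be an optimal Steiner tree and let $A\subseteq T$ be finite. Let $G(t)$ be the least length of a network that joins each terminal in $N_t(A)$ to some point of $A$. Then*
$$\mathrm{len}(T\cap N_t(A))\le\sum_{i\ge0}4^{-i}G(2^{i+1}t)+O(Dt|A|).$$

*Proof.* Write $F(t)$ for the left side. The distance to $A$ is 1-Lipschitz. By the coarea inequality, there is $t'\in(t,2t)$ such that $T$ meets the boundary of $N_{t'}(A)$ in at most $F(2t)/t$ points. Delete $T\cap N_{t'}(A)$ and add:

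- the skeletons of the spheres of radius $t'$ around the points of $A$;
- a segment of length at most $\delta t'$ from each boundary point to a skeleton of a sphere containing it;
- a spanning forest of the graph joining points of $A$ at distance at most $2t'$;
- a network attaining $G(t')$.

Every component of $N_{t'}(A)$ meets $T$, and its boundary points and its points of $A$ are now connected to each other. The new network therefore connects all terminals. By optimality,
$$F(t)\le G(2t)+2\delta F(2t)+O(Dt|A|).$$
Iterate this inequality, using that $2\delta\le1/4$ and that $F$ is bounded. ∎

### 6.2 Sparse pieces

Set $P_0=P$. For $j=0,\dots,I$, let $r=2^j$ and do the following.

1. Call $p\in P_j$ *dense* if $\mathrm{MST}(P_j\cap B(p,r))>Dr$. Let $A_j$ be a maximal set of dense terminals at pairwise distances greater than $4r$. If it is empty, set $P_{j+1}=P_j$ and skip the remaining steps.
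2. Draw independent uniform centres $c_1,c_2,\dots$ from $N_{7r}(A_j)$. The $i$th *cell* is $B(c_i,r)$ minus all earlier balls.
3. *Remove* each cell that contains a terminal of $P_j$ within $4r$ of some $a\in A_j$, and assign it to one such $a$. Output the terminals of $P_j$ in this cell, together with $a$, as a *piece* of level $j$.
4. Let $P_{j+1}$ consist of $A_j$ and the terminals of $P_j$ outside the removed cells.

At the end, output $P_{I+1}$ as a last piece.

Only the cells of terminals in $N_{6r}(A_j)$ are needed, so the procedure takes expected time $2^{O(d)}\mathrm{poly}(n,I)$. There are $O(nI)$ pieces. Each piece of level $j$ contains a point of $P_{j+1}$. Hence Steiner trees for all pieces together connect $P$.

**Lemma 16.** *For every piece $P'$ and every ball $B$ of radius $t$, we have $\mathrm{OPT}(P'\cap B)\le2^{O(d)}Dt$.*

*Proof.* Let $p\in P_{j+1}$. If $p\in A_j$, it is the only point of $P_{j+1}$ in $B(p,2^j)$. Otherwise, $p$ was not dense, by maximality of $A_j$. In both cases $\mathrm{OPT}(P_{j+1}\cap B(p,2^j))\le D2^j$. Thus
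$$\mathrm{OPT}(P_{j+1}\cap B)\le D2^j\quad\text{for every ball $B$ of radius at most }2^{j-1}.\tag{5}$$
Set $P_j=P_{I+1}$ for $j>I$. Then (5) holds for all $j\ge0$, because $P_{I+1}$ has diameter at most $2^I$.

A piece of level $j$ is a subset of $P_j$, where we count the last piece as level $I+1$. The sets $P_j$ decrease, so (5) proves the claim for $1/2\le t\le2^{j-2}$. A ball of radius below $1/2$ holds at most one terminal. For $t>2^{j-2}$, note that the piece lies in a ball of radius $6\cdot2^j$. Cover it by $2^{O(d)}$ balls of radius $2^{j-2}$ and join their trees. ∎

**Lemma 17.** *The expected sum of the optima of all pieces is at most $(1+O(\varepsilon))\mathrm{OPT}(P)$.*

*Proof.* Let $W_j$ be the sum of the optima of the pieces of level $j\le I$. Put $W_j=0$ and $A_j=\emptyset$ for $j>I$. Condition on the levels before $j$, and let $T_j$ be an optimal tree for $P_j$. Write $r=2^j$ and $F_j=\mathrm{len}(T_j\cap N_{6r}(A_j))$.

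For $a\in A_j$, let $n_a$ count the centres that land in $B(a,7r)$ until $B(a,6r)$ is covered. The latter ball is covered once each of $2^{O(d)}$ fixed balls of radius $r/2$ has received a centre. Each counted centre hits a given one of these balls with probability $14^{-d}$. Hence $\mathbb En_a^2=2^{O(d)}$. The cells assigned to $a$ lie in $B(a,6r)$. There are at most $n_a$ of them, and their boundaries lie on the $n_a$ counted spheres.

*The pieces are long.* At most $n_a$ cells contain terminals of $P_j\cap B(a,r)$, and all of them are removed. No cell meets two of these balls. The trees of the corresponding pieces, joined by segments of total length at most $2rn_a$, connect $P_j\cap B(a,r)$. Since $a$ is dense, this requires length at least $Dr/2$. As $D\ge8\,\mathbb En_a$,
$$\mathbb EW_j\ge Dr|A_j|/4.\tag{6}$$

*The cost of cutting.* A *crossing* is a point of $T_j$ on the boundary of a removed cell. It lies on the sphere of the first ball that contains it. Let $\mathcal V$ be the volume of $N_{7r}(A_j)$. One sphere meets $T_j\cap N_{6r}(A_j)$ in $2\omega_{d-1}r^{d-1}F_j/\mathcal V$ points in expectation. Each earlier ball independently covers such a point with probability $\omega_dr^d/\mathcal V$. Summing the geometric series bounds the expected number of crossings by
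$$\frac{2\omega_{d-1}F_j}{\omega_dr}=O(\sqrt d\,F_j/r).$$
Almost surely, each crossing borders at most two cells.

Let $S_a$ be the union of the skeletons of the $n_a$ spheres, each joined to $a$. For a cell assigned to $a$, take the part of $T_j$ in the cell and a copy of $S_a$, and link the cell's crossings to $S_a$. Each link costs at most $\delta r$. This network connects the piece.

For $P_{j+1}$, take the rest of $T_j$ and one more copy of every $S_a$. Link each crossing on this remainder to the $S_a$ of its removed cell. Add a spanning forest of the graph joining points of $A_j$ at distance at most $12r$. Touching removed cells are assigned to points at most $12r$ apart, so every deleted connection is restored. Each $a\in A_j$ lies in a removed cell and is therefore connected too.

The skeletons and the forest have expected length at most $2^{O(d)}\delta^{2-d}r|A_j|\le\varepsilon Dr|A_j|$. Using (6) and removing the conditioning, we obtain
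$$\mathbb E\big[W_j+\mathrm{OPT}(P_{j+1})-\mathrm{OPT}(P_j)\big]\le O(\varepsilon)\,\mathbb E[F_j+W_j].\tag{7}$$

*Bounding $F_j$.* We apply Lemma 15 to $T_j$ and $A_j$ with radius $6r$. Fix $i\ge0$, and put $t=2^{i+1}\cdot6r$ and $j'=j+i+5$. Then $t\le2^{j'-1}$.

A terminal of $P_j$ in $N_t(A_j)$ either belongs to $P_{j'+1}$ or lies in a piece of some level $l\in[j,j']$. By (5), all terminals of the first kind can be joined to $A_j$ at cost $O(2^iDr|A_j|)$. For the second kind, use the trees of their pieces. Join each point of $A_l$ to which such a piece is assigned directly to $A_j$, at cost at most $t+6\cdot2^l=O(2^{i+l})$. By (6),
$$\mathbb EG(t)\le O(2^i)\sum_{l=j}^{j+i+5}\mathbb EW_l .$$
Lemma 15 and (6) now give
$$\sum_j\mathbb EF_j\le\sum_{i\ge0}O\big((i+6)2^{-i}\big)\sum_l\mathbb EW_l=O(1)\sum_l\mathbb EW_l .$$

Summing (7) over $j$ yields
$$(1-O(\varepsilon))\sum_j\mathbb EW_j+\mathbb E\,\mathrm{OPT}(P_{I+1})\le\mathrm{OPT}(P),$$
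which proves the lemma. ∎

### 6.3 Solving a piece

We use a variant of Arora's dynamic programme [1] in which the cuts are chosen from a short random list.

**Lemma 18.** *For a piece $P'$, a $(1+O(\varepsilon))$-approximate tree can be found with probability at least $1-2^{-3I}$ in time $2^{2^{O(d)}D\log(1/\varepsilon)}\mathrm{poly}(n)$.*

*Proof.* Let $T$ be optimal for $P'$. Apply Lemma 15 with $A$ a single point of $T$, and use Lemma 16. This shows that $T$ has length at most $2^{O(d)}Dt$ in every set of diameter $t$.

*Cuts.* For each axis and each $i\in\{0,\dots,I\}$, draw $\Theta(dI)$ independent uniform offsets in $[0,2^i)$. The *candidate planes* of level $i$ are orthogonal to that axis, at these offsets modulo $2^i$. Almost surely, they avoid all terminals and vertices of $T$, and no point of $T$ lies on two of them.

Start with a cube of side $2^{I+1}$ that has the convex hull of $P'$ in its interior. A box with at most one terminal is a leaf. Any other box has a longest side of length in $[6\cdot2^i,12\cdot2^i)$ for some $i\ge0$, which we call its *level*. Such a box may be cut by any level-$i$ candidate through the middle third of that side. All sides of a box stay within a factor 3 of each other.

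The box lies in a cube $Z$ of side $13\cdot2^i$ with corners in $2^i\mathbb Z^d$. The middle third contains a dyadic interval of length $2^i$, in which each offset gives a uniformly distributed plane. With probability at least $1/2$, this plane meets $T\cap Z$ in at most
$$2^{1-i}\,\mathrm{len}(T\cap Z)\le k:=2^{O(d)}D\tag{8}$$
points. There are $2^{O(dI)}$ choices of cube, axis and interval. With the claimed probability, each has a candidate satisfying (8). Fix a dissection that uses only such cuts. The boundary of each of its boxes meets $T$ at most $2dk$ times.

*Portals.* Round each crossing of a level-$i$ cut to a nearest *portal* in $(2^i/\chi)\mathbb Z^d$. A point lies in the cubes $Z$ of only $2^{O(d)}$ cuts per level. Indeed, only $2^{O(d)}$ disjoint boxes of that level fit near the point, and nested chains of them have length $O(d)$. By (8), the total rounding distance is at most $2^{O(d)}I\,\mathrm{len}(T)/\chi$. This is at most $\varepsilon\,\mathrm{len}(T)$ for a suitable $\chi=2^{O(d)}I/\varepsilon$.

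Fix a terminal $p_0$ and treat it as one more portal. A box needs only $p_0$ and the roundings of its points at those levels $i$ for which $12\cdot2^i$ exceeds its sides. There are $O(I)(12\chi+2)^d$ such portals.

*Dynamic programme.* A state consists of a box, a set $\Pi$ of at most $2dk+1$ of its portals, and a partition of $\Pi$. A solution is a network that connects each class and joins every terminal of the box to $\Pi$. It may leave the box.

At a leaf, we find a $(1+\varepsilon)$-approximate solution by enumerating topologies and solving the resulting convex programmes. Two child states may be combined for a parent state if the join of their partitions connects each parent class, and each class of the join meets the parent's $\Pi$. We minimise over all allowed cuts and combinations. The root state has $\Pi=\{p_0\}$.

The components of $T$ in the boxes of the fixed dissection define compatible states. Each crossing belongs to two leaves. The computed network therefore has length at most $(1+\varepsilon)(1+2\varepsilon)\mathrm{len}(T)$.

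*Running time.* Given the level of a non-leaf box and one terminal in it, each facet has $O(dI^2)$ possible positions. So there are $n(dI)^{O(d)}$ boxes and cuts. The total time is $(\chi Ik)^{O(d^2k)}\mathrm{poly}(n)$. Apply $I^y\le2^Iy^y$ with $y=O(d^2k)$. Since $2^I=\mathrm{poly}(nd/\varepsilon)$, the claimed bound follows. ∎

*Proof of Theorem 2.* The sum of the optima of the pieces is always at least $\mathrm{OPT}(P)$. By Lemma 17 and Markov's inequality, it is at most $(1+O(\varepsilon))\mathrm{OPT}(P)$ with probability $9/10$. Abort the decomposition if it exceeds ten times its expected time bound. Apply Lemma 18 to each piece and return a spanning tree of the union. ∎

## 7 The thresholds

*Proof of Theorem 3.* Fix $\gamma'\in(\max\{\gamma,0\},1)$. Given a formula of size $s$, take the first $k$ with $M_k\ge s^{1/\gamma'}$. Then $M_k=s^{1/\gamma'+o(1)}$.

Since $M_k\to\infty$, also $\sqrt{d_k}/\varepsilon_k\to\infty$. Therefore $(c^{-1}\log^2d_k)^{d_k-1}=M_k^{o(1)}$, and for large $s$,
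$$M_k\ge(c^{-1}\log^2d_k)^{d_k-1}\,s\log^Cs .$$
Together with $\varepsilon_k\le c$, this says that $\varepsilon_k$ is at most the gap of Theorem 1 in dimension $d_k$. The assumed algorithm would decide the formula in time $2^{s^{\gamma/\gamma'+o(1)}}\mathrm{poly}(s)$, contradicting weak ETH. ∎

*Proof of Corollary 4.* For fixed $\varepsilon$, the exponent in Theorem 2 is $d^{(1/2+o(1))d}$. In part 1, this is $n^{a/2+o(1)}$. Enumerating all topologies gives the alternative bound $2^{O(n\log n)}$. In part 2, the exponent is $(\log n)^{a/2+o(1)}$, which is $o(\log n)$ for $a<2$.

For the lower bounds, Theorem 1 and (4) give gap $c$ with $s^{1+o(1)}$ terminals in $(2+o(1))\log s/\log\log s$ dimensions. We pad this instance with copies of a terminal and with zero coordinates.

- In part 1, take $n=\lceil s^\kappa\rceil$, where $\kappa>\max\{2/a,1\}$ and $\kappa\gamma<1$.
- In part 2, take $n=2^{\lceil s^\kappa\rceil}$, where $2/a<\kappa<1$.

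In both cases, the permitted dimension is $(a\kappa+o(1))\log s/\log\log s$, which suffices because $a\kappa>2$. The assumed algorithms would decide 3SAT in time $2^{O(s^{\kappa\gamma})}\mathrm{poly}(s)$ and $2^{O(s^\kappa)}$, respectively. Both contradict weak ETH. ∎

## 8 Discussion and open problems

**Lower-order factors.** The exponent of the running time is now known up to a factor $M^{o(1)}$ in every regime. The plane is covered by the lower bound of [4]. Can the factors $\log^2d$ and $\log^Cs$ be removed from Theorem 1? Can the scheme of Theorem 2 be made deterministic within the same time?

**The hardness constant.** The constant $c$ is absolute but tiny, and we have not computed it. The best ratio achievable in polynomial time in high dimension remains unknown; see [10] for related questions. It would be interesting to know whether that ratio is the same in $O(\log n/\log\log n)$ dimensions as in unbounded dimension.
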